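# A short proof that the pro-unipotent radical of a Kähler group is quadratically presented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pridham proved that the pro-unipotent radical of the real pro-algebraic fundamental group of a compact Kähler manifold is quadratically presented. We give a direct proof, including the equivariant presentation and the weight decomposition. We construct one flat connection by solving a sequence of Poisson equations. The quadratic term of the Baker–Campbell–Hausdorff formula then shows that its monodromy is an isomorphism. No formality theorem, deformation theory, minimal model or bar construction is used.

## 1. The theorem

Let $X$ be a compact connected Kähler manifold and $\Gamma=\pi_1(X,x)$. Let $\rho:\Gamma\to G(\mathbb R)$ be a Zariski-dense homomorphism to a reductive real pro-algebraic group. The *relative completion* of $\Gamma$ is the universal extension
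$$1\to U\to\mathcal G\to G\to1$$
with $U$ pro-unipotent and with a lift $\Gamma\to\mathcal G(\mathbb R)$ of $\rho$. This lift is Zariski dense. Put $\mathfrak u=\operatorname{Lie}U$.

The main case is where $G$ is the reductive quotient of the pro-algebraic completion $\varpi_1(X,x)$ of $\Gamma$. Then $\mathcal G=\varpi_1(X,x)$, and $U$ is its pro-unipotent radical.

A finite-dimensional $G$-module $V$ defines a semisimple local system on $X$, whose cohomology we write $H^p(V)$. For an inverse limit $V=\varprojlim V_\alpha$ of such modules, put $H^p(V)=\varprojlim H^p(V_\alpha)$. For inverse limits, maps are continuous, ideals are closed, generation is topological, and gradings are direct products.

Let $\mathbb O$ be the local system defined by the coordinate ring $O(G)$ under left translation. Put
$$H_p=H^p(X,\mathbb O)^\vee,$$
with $G$ acting through right translation. For finite-dimensional $V$ we have $(O(G)\otimes V)^G=V$, and taking $G$-invariants is exact. Hence
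$$\operatorname{Hom}_G(H_p,V)=H^p(V),\tag{1}$$
and this passes to inverse limits. Let $\tau\in H^1(H_1)$ be the class corresponding to the identity of $H_1$.

Let $L(H_1)=\prod_{k\ge1}L_k$ be the free pro-nilpotent Lie algebra on $H_1$, graded by bracket length. By (1), the class $[\tau,\tau]\in H^2(L_2)$ is a $G$-map
$$\Delta:H_2\to L_2=\widehat{\textstyle\bigwedge}{}^2H_1 .$$
In dual bases, $\tau=\sum e_i\otimes e^i$ and $[\tau,\tau]=\sum(e_i\cup e_j)\otimes[e^i,e^j]$. So $\Delta$ is the transpose of the cup product. Define
$$\mathfrak q=L(H_1)/\langle\Delta(H_2)\rangle=\prod_{k\ge1}\mathfrak q_k .$$

**Theorem.** *There is a canonical isomorphism*
$$\Phi:\mathcal G\xrightarrow{\ \sim\ }\exp(\mathfrak q)\rtimes G$$
*over $G$, depending only on the pointed complex manifold $(X,x)$ and on $\rho$. For any Levi decomposition $\mathcal G\cong U\rtimes G$, the induced isomorphism $\mathfrak u\to\mathfrak q$ becomes $G$-equivariant after composition with an inner automorphism.*

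*Thus $\mathfrak u\cong L(H_1)/\langle\Delta(H_2)\rangle$ is quadratically presented as a pro-nilpotent Lie algebra with $G$-action. The resulting weight decomposition of $\mathfrak u$, with $\mathfrak q_k$ in weight $-k$, is independent of all auxiliary choices up to inner automorphism.*

For $\mathcal G=\varpi_1(X,x)$, the second paragraph is Pridham's theorem [P1, Corollary 6.3].

## 2. Earlier work and what is new

The quadratic presentation for $G=1$ is due to Deligne, Griffiths, Morgan and Sullivan [DGMS]. Hain [Ha] proved it when $\rho$ underlies a polarised variation of Hodge structure. Goldman–Millson [GM] and Simpson [Si] proved the analogue for representation varieties.

The routes I know to the general case all have two stages. First one proves that the algebra of forms with semisimple coefficients is formal [Si; P1, Theorem 6.1; Ka, Theorem 4.1]. Then one needs a theory which recovers $\mathfrak u$ from that algebra and is invariant under quasi-isomorphism.

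* In [P1], this occupies §§2–5. It consists of an equivariant Schlessinger theory, obstruction theory, comparisons of three deformation groupoids, and uniqueness of hulls.
* In [KPT] and [P2], it is the theory of schematic or pro-algebraic homotopy types.
* One can also use Hain's de Rham theorem for relative completion [Ha], which rests on iterated integrals and the bar construction, or Simpson's differential graded categories [Si, §3].

**What is new is a proof that needs neither stage.** We never classify representations or flat connections, and we never study gauge equivalence. We construct a single representation, which gives a map $\mathfrak u\to\mathfrak q$, and we write down the inverse of its associated graded map. Only forms of degree at most two are solved for or tested for exactness. The formality theorem, an intermediate step in [P1], is neither used nor reproved.

The ingredients have precedents.

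* Flat connections with values in a Lie algebra generated by homology go back to Chen [Ch].
* Lemma 1 is the low-degree part of Simpson's principle of two types [Si, §2]. We include a proof.
* The recursion in Lemma 2 is of Tian–Todorov type. Versions for representation varieties appear in Eyssidieux–Simpson [ES] and Cao–Deng–Hacon–Păun [CDHP]. Those papers obtain universality from Goldman–Millson theory.
* For $G=1$, the map $\mathfrak q\to\operatorname{gr}\mathfrak u$ is classical; see [SW]. Using it to invert a monodromy map is a standard argument for braid groups; see [En, Theorem 4].

### Results used without proof

Besides textbook facts, we use two theorems, both of which [P1] also relies on.

**Corlette's theorem** ([Co]; see [Si, Lemma 1.1 and Theorem 1]). *Every semisimple complex flat bundle on a compact Kähler manifold has a pluriharmonic metric.* The definition is recalled in §3.

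**Levi decomposition** [HM]. *In characteristic zero, an extension of a reductive pro-algebraic group by a pro-unipotent group splits. Any two splittings are conjugate by an element of the pro-unipotent group.*

The textbook facts from geometry are:

* the Kähler identities for scalar forms;
* the Fredholm alternative for a Laplacian;
* integrability of the Maurer–Cartan equation on a simply connected manifold;
* the natural map $H^*(\Gamma,V)\to H^*(X,V)$ respects products and is bijective in degree one, with inverse given by periods.

## 3. The $DD^c$-lemma in degrees one and two

Let $(V,D)$ be a complex flat bundle on $X$, and let $A^p(V)$ be its space of smooth $p$-forms. A Hermitian metric $h$ determines a second connection $\nabla$ by
$$d\,h(s,t)=h(Ds,t)+h(s,\nabla t).$$
It is flat, being the conjugate dual of $D$ transported by $h$. Let $J$ act on $(p,q)$-forms by $i^{p-q}$, and put
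$$D^c=J^{-1}\nabla J .$$
Then $(D^c)^2=0$. The metric is *pluriharmonic* if
$$DD^c+D^cD=0.$$
In Simpson's notation, $D=D'+D''$ and $D^c=i(D''-D')$, and the condition reads $(D'')^2=0$. None of these definitions involves the Kähler metric.

**Lemma 1.** *Let $V$ be a semisimple real local system. Define $D^c$ using a pluriharmonic metric on $V\otimes\mathbb C$.*

*(a) Let $\alpha$ be closed for both $D$ and $D^c$, and exact for one of them. If $\alpha$ is a $1$-form, then $\alpha=0$. If $\alpha$ is a $2$-form, then $\alpha=DD^cf$ for some $f\in A^0(V)$.*

*(b) The operator $D^c$ is real and independent of the pluriharmonic metric. It satisfies the Leibniz rule for tensor products and commutes with morphisms of semisimple local systems.*

*Proof.* We first work with any complex flat bundle with a pluriharmonic metric. Let $\Lambda$ be contraction with the Kähler form. Then
$$D^*=[\Lambda,D^c],\qquad (D^c)^*=-[\Lambda,D].\tag{2}$$
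Indeed, Stokes' theorem gives $D^*=-{*}\nabla{*}$ and $(D^c)^*=-J^{-1}{*}D{*}J$. So in a local $\nabla$-flat frame the first identity is the scalar identity $d^*=[\Lambda,d^c]$. In a local $D$-flat frame the second is $(d^c)^*=-[\Lambda,d]$.

(a) Suppose first that $\Lambda\alpha=0$. By (2), $\alpha$ is coclosed for both operators. Being exact for one of them, it is orthogonal to itself, so it vanishes. This settles the case of $1$-forms. Applied to $D^cs$, it shows that
$$Ds=0\ \Longrightarrow\ D^cs=0\qquad\text{for }s\in A^0(V).\tag{3}$$

Now let $\alpha$ be a $2$-form, equal to $D\beta$ or $D^c\beta$. By (2), $\Lambda\alpha$ is $-(D^c)^*\beta$ or $D^*\beta$. By (3), it is orthogonal to the flat sections. These form the kernel of the self-adjoint elliptic operator $D^*D=-\Lambda DD^c$ on $A^0(V)$. We can therefore solve the Poisson equation
$$\Lambda DD^cf=\Lambda\alpha .$$
The first case applies to $\alpha-DD^cf$ and shows that it is zero.

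(b) For the induced metrics on $V\otimes W$ and $\operatorname{Hom}(V,W)$, the connection $\nabla$ is the induced connection. So $D^c$ satisfies the Leibniz rule. Hence $DD^c+D^cD$ is a derivation, and the induced metrics are pluriharmonic.

By (3) for $\operatorname{Hom}(V,W)$, every flat morphism commutes with $D^c$. Applied to the identity of $V$ with two metrics, this gives independence of the metric. Comparing a metric on a complexified real bundle with its complex conjugate shows that $D^c$ is real. For real $\alpha$ in (a), we may then replace $f$ by its real part. ∎

## 4. The flat connection

Let $\mathfrak n=\bigoplus_{k\ge1}\mathfrak n_k$ be a finite-dimensional graded Lie algebra on which $G$ acts by graded automorphisms. By Lemma 1(b), both $D$ and $D^c$ are derivations of the bracket on $A^*(\mathfrak n)$.

**Lemma 2.** *Let $a\in H^1(\mathfrak n_1)$ satisfy $[a,a]=0$ in $H^2(\mathfrak n_2)$. There is a unique form $\omega=\sum\omega_k$, with $\omega_k\in A^1(\mathfrak n_k)$, such that:*

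1. *$D\omega+\frac12[\omega,\omega]=0$;*
2. *$\omega_1$ is $D^c$-closed and represents $a$;*
3. *$\omega_k$ is $D^c$-exact for $k\ge2$.*

*Proof.* Let $\alpha$ be a closed form representing $a$. By Lemma 1(a), $D^c\alpha=DD^cf$ for some $f$. Then $\omega_1=\alpha+Df$ satisfies condition 2.

The component of condition 1 in $\mathfrak n_k$ is
$$D\omega_k=R_k,\qquad R_k:=-\tfrac12\sum_{i+j=k}[\omega_i,\omega_j].$$
Suppose that $k\ge2$ and that $\omega_1,\dots,\omega_{k-1}$ have been found. Then $R_k$ is $D^c$-closed, because the $\omega_i$ are. It is $D$-closed by the Jacobi identity:
$$DR_k=-\sum_{i+j=k}[D\omega_i,\omega_j]=\tfrac12\sum_{l+m+j=k}[[\omega_l,\omega_m],\omega_j]=0 .$$

For $k=2$, the form $R_k$ is $D$-exact because $[a,a]=0$. For $k\ge3$, each term is the bracket of a $D^c$-exact form with a $D^c$-closed form, so $R_k$ is $D^c$-exact. In both cases Lemma 1(a) gives $R_k=DD^cf_k$. Put $\omega_k=D^cf_k$.

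For uniqueness, suppose two solutions have the same components of index less than $k$. The difference of their $k$-th components is a $1$-form closed for both operators. It is $D$-exact if $k=1$ and $D^c$-exact otherwise. By Lemma 1(a), it vanishes. ∎

**Monodromy.** Let $(\tilde X,\tilde x)$ be the pointed universal cover. View $\omega$ as an $\mathfrak n$-valued form on $\tilde X$ with $\gamma^*\omega=\gamma\cdot\omega$, where $\Gamma$ acts on $\mathfrak n$ through $\rho$. By condition 1, there is a unique map $F:\tilde X\to\exp\mathfrak n$ with $F^{-1}dF=\omega$ and $F(\tilde x)=1$.

Put $m(\gamma)=F(\gamma\tilde x)$. The maps $F\circ\gamma$ and $\gamma\cdot F$ have the same logarithmic derivative, so $F\circ\gamma=m(\gamma)\,(\gamma\cdot F)$. Evaluating at $\delta\tilde x$ gives
$$m(\gamma\delta)=m(\gamma)\,(\gamma\cdot m(\delta)).$$
Thus $(m,\rho):\Gamma\to\exp(\mathfrak n)\rtimes G(\mathbb R)$ is a homomorphism. It has two properties.

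* The $\mathfrak n_1$-component of $\log m(\gamma)$ is the period $\int_{\tilde x}^{\gamma\tilde x}\omega_1$. This cocycle represents $a$.
* By Lemma 1(b) and the uniqueness in Lemma 2, both $\omega$ and $m$ are natural for graded $G$-homomorphisms of pairs $(\mathfrak n,a)$.

## 5. Proof of the theorem

Write $C^k$ for the lower central series, and $\operatorname{gr}=\prod_k C^k/C^{k+1}$. Since $\mathfrak q$ is generated by $\mathfrak q_1=H_1$, we have $\operatorname{gr}\mathfrak q=\mathfrak q$.

Fix a Levi decomposition $\mathcal G=U\rtimes G$, and write the image of $\gamma\in\Gamma$ as $(\exp z(\gamma),\rho(\gamma))$. Modulo $C^2\mathfrak u$, the map $z:\Gamma\to\mathfrak u$ is a cocycle. Let $a\in H^1(\operatorname{gr}_1\mathfrak u)$ be its class.

**Step 1. There is a $G$-homomorphism $\varphi:\mathfrak u\to\mathfrak q$ with $(\operatorname{gr}\varphi)_*a=\tau$.**

By the definition of $\mathfrak q$, we have $[\tau,\tau]=0$ in $H^2(\mathfrak q_2)$. Apply §4 to each finite-dimensional graded $G$-quotient of $\mathfrak q$, with the image of $\tau$. By naturality, the resulting homomorphisms have an inverse limit
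$$(m,\rho):\Gamma\to\exp(\mathfrak q)\rtimes G(\mathbb R).$$
The universal property of $\mathcal G$ extends this to a homomorphism $\Phi:\mathcal G\to\exp(\mathfrak q)\rtimes G$ over $G$. By Lemmas 1(b) and 2, $\Phi$ depends only on $(X,x)$ and $\rho$.

The restriction of $\Phi$ to $G$ is a splitting of the target, so it is conjugate to the standard splitting. Hence there are $y\in\exp\mathfrak q$ and a $G$-homomorphism $\varphi:\mathfrak u\to\mathfrak q$ with
$$y\,\Phi(\cdot)\,y^{-1}=\exp(\varphi)\rtimes\mathrm{id}_G.\tag{4}$$
Evaluating on $\gamma\in\Gamma$ gives
$$\exp\varphi(z(\gamma))=y\,m(\gamma)\,(\gamma\cdot y)^{-1}.$$
So the $\mathfrak q_1$-components of $\varphi\circ z$ and $\log m$ differ by a coboundary. The latter represents $\tau$, as required.

**Step 2. There is a graded $G$-homomorphism $\psi:\mathfrak q\to\operatorname{gr}\mathfrak u$ with $\psi_*\tau=a$.**

By (1), $a$ is a $G$-map $H_1\to\operatorname{gr}_1\mathfrak u$, and this map sends $\tau$ to $a$. Extend it to $L(H_1)\to\operatorname{gr}\mathfrak u$. The composite with $\Delta$ corresponds under (1) to $[a,a]\in H^2(\operatorname{gr}_2\mathfrak u)$. We must show that this class vanishes.

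It suffices to check this in each finite-dimensional $G$-quotient $\mathfrak n$ of $\mathfrak u/C^3\mathfrak u$. There the Baker–Campbell–Hausdorff formula gives
$$\tfrac12[z(\gamma),\gamma\cdot z(\delta)]=z(\gamma\delta)-z(\gamma)-\gamma\cdot z(\delta).$$
The left side is the cup-product cocycle representing $\frac12[a,a]$, with values in $[\mathfrak n,\mathfrak n]$. Since $G$ is reductive, there is a $G$-linear projection $\mathfrak n\to[\mathfrak n,\mathfrak n]$. Applying it fixes the left side and turns the right side into a coboundary with values in $[\mathfrak n,\mathfrak n]$. So $[a,a]=0$.

**Step 3. The maps $\psi$ and $\operatorname{gr}\varphi$ are mutually inverse.**

Both $\mathfrak q$ and $\operatorname{gr}\mathfrak u$ are generated in degree one, so it suffices to check this in degree one.

The composite $\operatorname{gr}\varphi\circ\psi$ fixes $\tau$. By (1), it is the identity on $H_1$.

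The composite $\psi\circ\operatorname{gr}\varphi$ fixes $a$, so its difference from the identity kills $a$. It therefore suffices to show that a $G$-map $\ell:\operatorname{gr}_1\mathfrak u\to V$, with $V$ finite-dimensional and $\ell_*a=0$, is zero.

For such a map there is $v\in V$ with $\ell(z(\gamma))=\gamma\cdot v-v$ for all $\gamma$. The regular map
$$U\rtimes G\to V,\qquad(u,g)\mapsto\ell(\log u)-(g\cdot v-v)$$
then vanishes on the Zariski-dense image of $\Gamma$. So it vanishes identically. Taking $g=1$ gives $\ell=0$.

**Conclusion.** Since $\operatorname{gr}\varphi$ is an isomorphism, induction on $k$ shows that $\mathfrak u/C^k\mathfrak u\to\mathfrak q/C^k\mathfrak q$ is an isomorphism for every $k$. Both Lie algebras are pro-nilpotent, so passing to the limit shows that $\varphi$ is an isomorphism. By (4), so is $\Phi$.

Equation (4) also shows that the equivariant isomorphism $\varphi$ differs from the canonical map $d\Phi|_{\mathfrak u}$ by an inner automorphism. Hence, for every choice of Levi decomposition and of $y$, the $G$-stable weight decomposition
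$$\mathfrak u=\prod_{k\ge1}\varphi^{-1}(\mathfrak q_k)$$
is conjugate under $U$ to the fixed decomposition $\prod_k(d\Phi)^{-1}(\mathfrak q_k)$. This proves the theorem. ∎
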